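# A short proof of the fundamental theorem of generalized Hopf modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Chase proved a structure theorem for Hopf modules over a bimonad, extending theorems of Sweedler, of Schneider, and of Bruguières, Lack and Virelizier. The known proofs derive it from comonadicity theory. We prove it directly from the definitions. The Galois map and the first map of the pair defining coinvariants are the two transposes of one morphism, induced by the unit of the bimonad. Once this is used, the required identities can be checked on generators, in a line each.

## 1. The theorem

Let a monoidal category $(\mathsf V,\cdot,I)$ act on the left on a category $\mathsf M$. As in [1], we suppress associativity and unit constraints.

Let $(T,m,u)$ be a *bimonad* on $\mathsf V$. This is a monad with a comonoidal structure $\psi_{X,Y}:T(X\cdot Y)\to TX\cdot TY$, $\psi_0:TI\to I$ such that

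$$\psi_{X,Y}\circ m_{X\cdot Y}=(m_X\cdot m_Y)\circ\psi_{TX,TY}\circ T\psi_{X,Y},\qquad \psi_0\circ m_I=\psi_0\circ T\psi_0,\tag{T1}$$

$$\psi_{X,Y}\circ u_{X\cdot Y}=u_X\cdot u_Y,\qquad \psi_0\circ u_I=1.\tag{T2}$$

Let $(S,\mu,\iota)$ be a *$T$-comodule-monad* on $\mathsf M$. This is a monad with a natural transformation $\chi_{X,M}:S(X\cdot M)\to TX\cdot SM$ such that

$$\chi_{X,M}\circ\mu_{X\cdot M}=(m_X\cdot\mu_M)\circ\chi_{TX,SM}\circ S\chi_{X,M},\tag{S1}$$

$$\chi_{X,M}\circ\iota_{X\cdot M}=u_X\cdot\iota_M,\tag{S2}$$

$$(\psi_{X,Y}\cdot1)\circ\chi_{X\cdot Y,M}=(1\cdot\chi_{Y,M})\circ\chi_{X,Y\cdot M},\qquad(\psi_0\cdot1)\circ\chi_{I,M}=1.\tag{S3}$$

Let $(C,\delta,\varepsilon)$ be a comonoid in $\mathsf V$. Let $Z=TC$ be its image, a comonoid with $\delta'=\psi_{C,C}\circ T\delta$ and $\varepsilon'=\psi_0\circ T\varepsilon$. We also write $C$ and $Z$ for the comonads $C\cdot(-)$ and $Z\cdot(-)$ on $\mathsf M$. Thus $CM=C\cdot M$, $\delta_M=\delta\cdot1_M$, and so on.

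An *algebra* means an $S$-algebra $(N,\sigma)$, and morphisms of algebras are called *linear*. A *comodule* means a $C$-comodule $(M,c)$ in $\mathsf M$, and morphisms of comodules are called *colinear*. Comodules form a category $\mathsf M_C$.

For an algebra $N$ put
$$\sigma^Z=(m_C\cdot\sigma)\circ\chi_{Z,N}:SZN\to ZN.$$
A *Hopf module* is an algebra $N$ with a coassociative, counital $Z$-coaction $\zeta:N\to ZN$ such that $\zeta\circ\sigma=\sigma^Z\circ S\zeta$. A *Hopf map* is a linear map commuting with the $Z$-coactions. The resulting category is denoted $\mathsf{Hopf}$.

The theorem concerns three constructions.

* The functor $A:\mathsf M_C\to\mathsf{Hopf}$ sends $(M,c)$ to the free algebra $SM$ with coaction $d=\chi_{C,M}\circ Sc$. It acts as $S$ on morphisms.
* The functor $B:\mathsf{Hopf}\to\mathsf M_C$ sends $N$ to the equalizer in $\mathsf M_C$, provided these exist, of
$$p_N=(1_C\cdot u_C\cdot1_N)\circ\delta_N,\qquad q_N=C\zeta\qquad(CN\rightrightarrows CZN).$$
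* The *Galois map* is $G_M=Z\mu_M\circ\chi_{C,SM}:SCSM\to ZSM$, for $M$ in $\mathsf M$.

Call a parallel pair $(f,g)$ in $\mathsf M$ *admissible* if $f$ and $g$ have a common retraction and $(Sf,Sg)$ is part of a split equalizer in the category of algebras.

**Theorem** (Aguiar–Chase [1, Theorem 5.8]). *Assume that*

* (H1) *every admissible pair has an equalizer in $\mathsf M$;*
* (H2) *the functors $C$, $C^2$ and $S$ preserve these equalizers;*
* (H3) *$S$ reflects isomorphisms.*

*If every $G_M$ is invertible, then $B$ is defined, and $A$ and $B$ form an adjoint equivalence $\mathsf M_C\simeq\mathsf{Hopf}$. Conversely, and without* (H1)–(H3), *if $A$ is an equivalence then every $G_M$ is invertible.*

## 2. Earlier proofs, and what is new

Aguiar and Chase follow the strategy of Bruguières, Lack and Virelizier [3, Theorem 6.11], who treated the case $S=T$, $C=I$. They make $N\mapsto SCN$ into a "conjugate" comonad on algebras, identify its coalgebras by Beck's theorem, and construct a comonad morphism from it to $Z$. They then prove that such a morphism induces an equivalence exactly when it is invertible. The functor $B$ comes from mates and the adjoint lifting theorem.

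The simplest earlier proof known to me is that of Mesablishvili and Wisbauer [8]. It rests on a general criterion of Gómez-Torrecillas [5, Theorem 1.7] and Mesablishvili [6, Theorem 4.4]. The criterion says that a lifting of a left adjoint to a category of coalgebras is an equivalence if and only if the left adjoint is comonadic and the associated comonad morphism is invertible. Comonadicity is again checked by Beck's theorem. This approach already gives the converse without (H1)–(H3). Böhm, Chen and Zhang [2] use the same criterion for duoidal categories.

**What is new here is the proof.** It starts from the natural map
$$j_M=u_C\cdot1_M:CM\to ZM.$$
In [1] this map appears at the end, when a mate is computed to obtain the formula for $B$; its analogue in [2] arises in the same way. We show at the outset that the Galois map is the linear extension of $j$, while $p$ is its colinear extension. This has two consequences.

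1. The adjunction between $A$ and $B$ becomes a single equation read in two ways (Lemma 2).
2. Every property of the Galois map that we need follows from naturality and the fact that $u_C:C\to TC$ is a comonoid morphism.

We therefore never construct the conjugate comonad, its coalgebras or the comonad morphism out of it, and we never prove that a functor is comonadic. Beck's theorem, the criterion above and adjoint lifting are not used. The prerequisites are free algebras, cofree comodules, the Yoneda lemma, and the fact that split (co)equalizers are (co)equalizers preserved by every functor.

Several ingredients are classical, and we prove them where they are used. Lemma 1 is in [1, §3], and Step 1 below is an instance of [3, Lemma 2.19]. Step 3 is the usual lifting of equalizers to comodules. The comparison of equalizers in Step 4 comes from Beck's argument. Both it and the use of cofree objects in the converse appear in [5, §1]. For $C=I$, the map $j$ plays the role of the grouplike element in the theory of Galois corings and entwinings [4, 7].

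## 3. The two transposes of $j$

We first record that $Z$ acts on algebras.

**Lemma 1.** *If $N$ is an algebra, then $(ZN,\sigma^Z)$ is an algebra, and $\delta'_N$ and $\varepsilon'_N$ are linear. If $l$ is linear, so is $Zl$.*

*Proof.* For a $T$-algebra $(X,a)$, give $X\cdot N$ the action $s=(a\cdot\sigma)\circ\chi_{X,N}$. It is unital by (S2). It is associative by (S1) and naturality:
$$s\circ\mu_{X\cdot N}=\bigl((a\circ Ta)\cdot(\sigma\circ S\sigma)\bigr)\circ\chi_{TX,SN}\circ S\chi_{X,N}=s\circ Ss.$$
By naturality of $\chi$, this construction is functorial in $(X,a)$ and in $N$. Taking $(X,a)=(Z,m_C)$ gives the claims on $ZN$ and $Zl$.

Likewise $Z\cdot Z$ and $I$ are $T$-algebras, with actions $(m_C\cdot m_C)\circ\psi_{Z,Z}$ and $\psi_0$. By (T1), $\psi_{C,C}$ and $\psi_0$ are $T$-algebra maps, hence so are $\delta'$ and $\varepsilon'$. By (S3), $(Z\cdot Z)\cdot N=Z\cdot(Z\cdot N)$ and $I\cdot N=N$ as algebras. So $\delta'_N$ and $\varepsilon'_N$ are linear. ∎

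Thus a Hopf module is an algebra with a linear $Z$-coaction. In particular, $(ZN,\delta'_N)$ is a Hopf module for every algebra $N$.

**Transposes.** Let $f:M\to N$ be a morphism of $\mathsf M$.

* If $N$ is an algebra, $f^\sharp=\sigma\circ Sf$ is the unique linear map $SM\to N$ with $f^\sharp\circ\iota_M=f$.
* If $M$ is a comodule, $f^\flat=Cf\circ c$ is the unique colinear map $M\to CN$ with $\varepsilon_N\circ f^\flat=f$.

So linear maps out of $SM$ can be compared *on generators*, that is, after composing with $\iota_M$. Colinear maps into $CN$ can be compared after composing with $\varepsilon_N$. For $l$ linear and $k$ arbitrary,
$$(l\circ f\circ k)^\sharp=l\circ f^\sharp\circ Sk.\tag{1}$$

**The colinear transpose of $j$.** By definition, $p_N=j_N^\flat$. By (T2) and naturality of $u$, the map $u_C$ is a comonoid morphism: $\varepsilon'\circ u_C=\varepsilon$ and $\delta'\circ u_C=(u_C\cdot u_C)\circ\delta$. Acting on any object $N$ gives
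$$\varepsilon'_N\circ j_N=\varepsilon_N,\qquad \delta'_N\circ j_N=j_{ZN}\circ j_N^\flat.\tag{2}$$

**The linear transpose of $j$.** For an algebra $N$ put
$$h_N=j_N^\sharp:SCN\to ZN.$$
By (1), $h$ is natural with respect to linear maps. By naturality of $\chi$,
$$h_N=\bigl((m_C\circ Tu_C)\cdot\sigma\bigr)\circ\chi_{C,N}=Z\sigma\circ\chi_{C,N},\qquad\text{so}\qquad h_{SM}=G_M.\tag{3}$$

**The functor $A$.** Let $(M,c)$ be a comodule. Since $u_C$ is a comonoid morphism, $c'=j_M\circ c$ is a $Z$-coaction on $M$. The map $d=\chi_{C,M}\circ Sc$ is linear by (S1), and (S2) gives
$$d\circ\iota_M=Z\iota_M\circ c'.\tag{4}$$
The coaction axioms for $d$ are equations between linear maps, and they hold on generators:
$$\varepsilon'_{SM}\circ d\circ\iota_M=\iota_M\circ\varepsilon'_M\circ c'=\iota_M,$$
$$\delta'_{SM}\circ d\circ\iota_M=Z^2\iota_M\circ Zc'\circ c'=Zd\circ d\circ\iota_M.$$
So $AM$ is a Hopf module. By naturality of $\chi$, the functor $S$ sends colinear maps to Hopf maps. Thus $A$ is well defined.

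**Lemma 2.** *Let $M$ be a comodule, $N$ a Hopf module, and $f:M\to N$ a morphism of $\mathsf M$. Then*
$$f^\sharp:AM\to N\text{ is a Hopf map}\iff\zeta\circ f=j_N\circ f^\flat\iff q_N\circ f^\flat=p_N\circ f^\flat.$$

*Proof.* The left condition is the equation $\zeta\circ f^\sharp=Z(f^\sharp)\circ d$ between linear maps. By (4), on generators it reads $\zeta\circ f=Zf\circ c'$, and $Zf\circ c'=j_N\circ f^\flat$ by naturality of $j$. The right condition is an equation between colinear maps into $CZN$. Composed with $\varepsilon_{ZN}$, it also reads $\zeta\circ f=j_N\circ f^\flat$. ∎

## 4. Proof of the theorem

We use freely that a linear, colinear or Hopf map which is invertible in $\mathsf M$ has an inverse of the same kind.

### Sufficiency

Assume (H1)–(H3), and that every $G_M$ is invertible.

**Step 1: $h_N$ is invertible for every algebra $N$.** The linear maps $\mu_N$, $S\sigma$ and $\sigma$ form a coequalizer $S^2N\rightrightarrows SN\to N$, split in $\mathsf M$ by $\iota_N$ and $\iota_{SN}$. Its images under $SC$ and $Z$ are therefore coequalizers, and $h$ is a morphism between these two diagrams. By (3), $h_{S^2N}$ and $h_{SN}$ are invertible. Hence so is $h_N$.

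**Step 2: $(p_N,q_N)$ is admissible for every Hopf module $N$.** The map $C\varepsilon'_N$ is a common retraction, by (2) and the counit axioms. By (1), (2) and naturality of $h$,
$$h_{ZN}\circ Sp_N=(j_{ZN}\circ j_N^\flat)^\sharp=\delta'_N\circ h_N,\qquad h_{ZN}\circ Sq_N=Z\zeta\circ h_N.$$
So the linear isomorphisms $h_N$ and $h_{ZN}$ identify $(Sp_N,Sq_N)$ with the pair in
$$N\xrightarrow{\ \zeta\ }ZN\ \underset{Z\zeta}{\overset{\delta'_N}{\rightrightarrows}}\ Z^2N.\tag{5}$$
This is a split equalizer of algebras, because $\zeta$ is coassociative and
$$\varepsilon'_N\circ\zeta=1,\qquad\varepsilon'_{ZN}\circ\delta'_N=1,\qquad\varepsilon'_{ZN}\circ Z\zeta=\zeta\circ\varepsilon'_N.$$

**Step 3: $B$ is defined.** By (H1), the pair $(p_N,q_N)$ has an equalizer $e:E\to CN$ in $\mathsf M$. By (H2), $Ce$ is an equalizer of $(Cp_N,Cq_N)$, and $C^2e$ is monic.

Since $p_N$ and $q_N$ are colinear, $\delta_N\circ e$ equalizes $Cp_N$ and $Cq_N$. Hence $\delta_N\circ e=Ce\circ c_E$ for a unique $c_E:E\to CE$. This is a coaction, as one sees by cancelling $e$ and $C^2e$ in
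$$e\circ\varepsilon_E\circ c_E=\varepsilon_{CN}\circ\delta_N\circ e=e,$$
$$C^2e\circ\delta_E\circ c_E=\delta_{CN}\circ\delta_N\circ e=C\delta_N\circ\delta_N\circ e=C^2e\circ Cc_E\circ c_E.$$
Let $(M,c)$ be a comodule and $k:M\to E$ a map with $e\circ k$ colinear. Then $Ce\circ c_E\circ k=Ce\circ Ck\circ c$, so $k$ is colinear. Thus $e$ is an equalizer in $\mathsf M_C$, and $BN=(E,c_E)$. For a Hopf map $l$, the map $Bl$ is the restriction of $Cl$ to the equalizers.

**Step 4: the adjoint equivalence.** Colinear maps $M\to BN$ correspond to colinear maps $M\to CN$ that equalize $p_N$ and $q_N$. By Lemma 2, these correspond to Hopf maps $AM\to N$. We obtain a bijection
$$\mathsf M_C(M,BN)\cong\mathsf{Hopf}(AM,N),\qquad k\mapsto(\varepsilon_N\circ e\circ k)^\sharp,$$
which is natural in $M$ and $N$ by (1). So $A$ is left adjoint to $B$, with counit $\xi_N=(\varepsilon_N\circ e)^\sharp$.

For $f=\varepsilon_N\circ e$ we have $f^\flat=e$, so Lemma 2 gives $\zeta\circ\varepsilon_N\circ e=j_N\circ e$. Applying $\sharp$ yields
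$$\zeta\circ\xi_N=h_N\circ Se.$$
By (H2) and Step 2, $h_N\circ Se$ is an equalizer in $\mathsf M$ of the pair in (5). So is $\zeta$. Therefore $\xi_N$ is invertible.

The unit $\eta$ satisfies the triangle identity $\xi_{AM}\circ S\eta_M=1$. Hence $S\eta_M$ is invertible, and so is $\eta_M$, by (H3). The adjunction is an adjoint equivalence.

### Necessity

Let $N$ be an algebra. Apply Lemma 2 to the comodule $CN$, the Hopf module $ZN$ and the map $f=j_N$. The middle condition is the second identity in (2). So $h_N:A(CN)\to ZN$ is a Hopf map.

For a comodule $M$, consider
$$\mathsf M_C(M,CN)\xrightarrow{\ g\,\mapsto\,h_N\circ Ag\ }\mathsf{Hopf}(AM,ZN)\xrightarrow{\ l\,\mapsto\,\varepsilon'_N\circ l\circ\iota_M\ }\mathsf M(M,N).$$
The composite sends $g$ to $\varepsilon'_N\circ j_N\circ g=\varepsilon_N\circ g$, so it is bijective. The second map is injective, because $l=Z(\varepsilon'_N\circ l)\circ d$ and the linear map $\varepsilon'_N\circ l$ is determined on generators. Hence the first map is bijective.

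Now suppose that $A$ is an equivalence. Since $A$ is fully faithful, composition with $h_N$ is a bijection
$$\mathsf{Hopf}(X,A(CN))\to\mathsf{Hopf}(X,ZN)$$
whenever $X=AM$. Since $A$ is essentially surjective, it is a bijection for every Hopf module $X$. By the Yoneda lemma, $h_N$ is invertible. By (3), every $G_M$ is invertible. ∎

## 5. The other forms of the theorem

The proof uses (H1) and (H2) only for the pairs $(p_N,q_N)$. It therefore also proves the sharper statement indicated in [1, Remark 5.9]. Of the hypothesis on $C^2$, it uses only that $C^2e$ is monic.

The second version of the theorem [1, Theorem 5.10] assumes (H3), that $\mathsf M$ has equalizers of all pairs with a common retraction, and that $C$ and $S$ preserve them. Every functor preserves common retractions, so $C^2$ then preserves these equalizers too. Thus (H1)–(H3) hold, and that version follows.
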